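\documentclass[a4paper,UKenglish]{lipics-v2021}
\title{Forbidden Subgraphs and the Subgraph Isomorphism Problem: A Complete Classification}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Forbidden Subgraphs and Subgraph Isomorphism}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph algorithms}
\keywords{Subgraph Isomorphism, forbidden subgraph, complexity dichotomy}
\nolinenumbers
\hideLIPIcs

\usepackage{boxedminipage,amssymb,amsmath}
\newtheorem{open}{Open Problem}
\newcommand{\NP}{{\sf NP}}
\newcommand{\RP}{{\sf RP}}
\newcommand{\PP}{{\sf P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SubI}{\textsc{Subgraph Isomorphism}}
\newcommand{\BEM}{\textsc{Bipartite Exact Matching}}
\newcommand{\Cont}{\textsc{Containment}$(\preceq)$}
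\newcommand{\Comm}{\textsc{Common Part}$(\preceq)$}
\newcommand{\problemdef}[3]{\begin{center}\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & {#2}\\ \textit{Question:} & {#3}
\end{tabular}\end{boxedminipage}\end{center}}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of \SubI{} on $\cH$-subgraph-free graphs for every set $\cH$ of graphs, finite or infinite. The problem is \NP-complete if the class contains all linear forests or, for some $\ell\geq 1$, all forests of double brooms of length~$\ell$. In every other case it can be solved in randomized polynomial time. Previously the classification was incomplete even for one forbidden graph~$H$. We show that both missing cases, $H=P_5$ and $H=2P_5$, are \NP-complete.

The dichotomy extends to every hereditary class that excludes a complete bipartite subgraph. In the same generality we classify testing for minors, for topological minors and for the three induced relations, as well as the corresponding maximum common substructure problems. Finally, we prove that all our tractable cases have deterministic polynomial-time algorithms if and only if \BEM{} has one.
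\end{abstract}

\section{Introduction}\label{s-intro}

We determine which restrictions by forbidden subgraphs make \SubI{} tractable. A graph is \emph{$H$-subgraph-free} if none of its subgraphs, induced or not, is isomorphic to~$H$. It is \emph{$\cH$-subgraph-free} if this holds for all $H$ in the set~$\cH$. The classes defined in this way are exactly the \emph{monotone} classes, those closed under taking subgraphs. A class closed under taking induced subgraphs is \emph{hereditary}.

The background to our work is the framework of Johnson et al.~\cite{JMOPPSV}. They call a problem a \emph{C123-problem} if it has polynomial-time algorithms on classes of bounded treewidth~(C1), is \NP-complete on subcubic graphs~(C2), and stays so when all edges of these graphs are subdivided $\ell$ times, for arbitrarily large fixed~$\ell$~(C3).

\begin{theorem}[\cite{JMOPPSV}]\label{t-c123}
Let $\cH$ be finite. If $\cH$ contains a disjoint union of paths and subdivided claws, then every C123-problem is polynomial-time solvable on $\cH$-subgraph-free graphs. Otherwise every C123-problem is \NP-complete on them.
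\end{theorem}

\noindent
The algorithmic half of this theorem rests entirely on C1. Bodlaender et al.~\cite{BJMOPPSV} therefore singled out the \emph{C23-problems}, which satisfy only the last two conditions, and raised the following question.

\medskip\noindent
\emph{Can C23-problems also be classified on classes defined by forbidden subgraphs?}

\medskip\noindent
They discussed two such problems. For the first, \textsc{Steiner Forest}, they gave a partial classification for one forbidden graph~$H$, which Eagling-Vose et al.~\cite{EKLMMPV} completed for connected~$H$. The second, their evidence that the question is difficult, is the subject of this paper.

\problemdef{Subgraph Isomorphism}{A \emph{pattern} graph $F$ and a \emph{host} graph $G$.}{Is $F$ isomorphic to a subgraph of $G$?}

\noindent
We write $F\subseteq G$ if the answer is yes. We denote the $r$-vertex path by $P_r$, disjoint union by~$+$, and $s$ disjoint copies of $H$ by $sH$. A \emph{linear forest} is a disjoint union of paths. The class \RP{} consists of the problems that have a randomized polynomial-time algorithm without false positives. The best known classification is due to Bodlaender, Hanaka, Kobayashi, Kobayashi, Okamoto, Otachi and van der Zanden.

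\begin{theorem}[\cite{BHKKOOZ}]\label{t-known}
On $H$-subgraph-free graphs, \SubI{} can be solved in randomized polynomial time if $H\subseteq sP_4$ for some~$s$. It is \NP-complete if $H$ is not a linear forest, if $H\supseteq P_6$, or if $H\supseteq 3P_5$.
\end{theorem}

\noindent
They reduced all other cases to $H=P_5$ and $H=2P_5$, and these two cases are still reported as open in~\cite{EKLMMPV}. To our knowledge, no classification for general sets $\cH$ was known for either problem. If only the pattern is restricted, to a hereditary class, then Jansen and Marx~\cite{JM15} give a dichotomy between randomized polynomial time and \NP-hardness. Our results are a counterpart for restricted hosts.

\subsection*{Our Results}

For $\ell\geq1$, the \emph{double broom} $B_\ell(a,b)$ consists of a path with $\ell$ edges, $a$ leaves attached to one end, and $b$ leaves attached to the other. For $\ell=1$ it is a \emph{double star}. Let $\cB_\ell$ be the class of all subgraphs of the graphs $nB_\ell(n,n)$ with $n\geq1$. Let $\cL$ be the class of linear forests.

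\begin{theorem}\label{t-main}
Let $\cH$ be any set of graphs. On $\cH$-subgraph-free graphs, \SubI{} is
\begin{itemize}
\item in \RP{} if $\cH$ contains a graph from each of the classes $\cL,\cB_1,\cB_2,\cB_3,\ldots$, and
\item \NP-complete otherwise.
\end{itemize}
\end{theorem}

\noindent
A linear forest with $h$ vertices lies in $\cB_\ell$ for all $\ell\geq h$, so only finitely many conditions ever need checking. The listed classes are pairwise incomparable. Hence, unless $\RP=\NP$, they are exactly the minimal monotone classes on which the problem is hard. For one forbidden graph, Theorem~\ref{t-main} closes the gap in Theorem~\ref{t-known}.

\begin{corollary}\label{c-single}
On $H$-subgraph-free graphs, \SubI{} is in \RP{} if $H\subseteq sP_4$ for some~$s$, and \NP-complete otherwise. On a minor-closed class, it is in \RP{} if the class excludes some path and some disjoint union of double stars, and \NP-complete otherwise.
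\end{corollary}

\noindent
We prove a theorem that covers more problems and more classes. A graph $M$ is a \emph{minor} of $G$ if it arises from a subgraph of $G$ by contracting edges. It is a \emph{topological minor} of $G$ if a subdivision of $M$ is a subgraph of~$G$. We call the subgraph, topological minor and minor relations \emph{ordinary}. Replacing ``subgraph'' by ``induced subgraph'' gives the three \emph{induced} relations. For each of these six relations~$\preceq$, the problem \Cont{} asks whether $F\preceq G$. We also consider a more general problem.

\problemdef{Common Part$(\preceq)$}{Graphs $G_1$ and $G_2$, and integers $p$ and $q$.}{Is there a graph $M$ with exactly $p$ vertices and $q$ edges such that $M\preceq G_1$ and $M\preceq G_2$?}

\noindent
Indeed, $F\preceq G$ if and only if $(F,G,|V(F)|,|E(F)|)$ is a yes-instance. All these problems are in \NP. When we restrict them to a class, both input graphs belong to that class.

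The role of bounded treewidth in Theorem~\ref{t-c123} is played by the following property.

\begin{definition}\label{d-tame}
A graph $G$ is \emph{$k$-tame} if it is $P_k$-subgraph-free and has a set $X$ of at most $k$ vertices such that no component of $G-X$ contains $2K_{1,k}$ as a subgraph. It is \emph{weakly $k$-tame} if the same holds with $2K_{1,k}$ forbidden only as an induced subgraph. A class is \emph{(weakly) tame} if, for some~$k$, all its graphs are (weakly) $k$-tame.
\end{definition}

\noindent
A class is \emph{biclique-free} if, for some~$t$, all its graphs are $K_{t,t}$-subgraph-free.

\begin{theorem}\label{t-general}
Let $\cG$ be a hereditary biclique-free class.
\begin{itemize}
\item For each ordinary relation $\preceq$, both \Cont{} and \Comm{} on $\cG$ are in \RP{} if $\cG$ is tame, and \NP-complete otherwise.
\item For each induced relation $\preceq$, both problems on $\cG$ are in \RP{} if $\cG$ is weakly tame, and \NP-complete otherwise.
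\end{itemize}
For \Cont{}, the same holds if only the host has to belong to~$\cG$.
\end{theorem}

\begin{corollary}\label{c-all}
Theorem~\ref{t-main} holds for \Cont{} and \Comm{} for every ordinary relation~$\preceq$. It holds for every induced relation once $\cB_1$ is removed from the list.
\end{corollary}

\noindent
For example, \textsc{Induced Subgraph Isomorphism} on $H$-subgraph-free graphs is in \RP{} if $H\subseteq sP_5$ for some~$s$, and \NP-complete otherwise. The decision versions of \textsc{Maximum Common Edge Subgraph} and \textsc{Maximum Common Induced Subgraph} are classified too. They generalize the corresponding containment problems, and they are solved by trying all $p$ and~$q$.

Our last result shows what it would take to improve the algorithms. The problem \BEM{} asks whether a bipartite graph with red and blue edges has a perfect matching with a prescribed number of red edges. It is in \RP~\cite{MVV87}.

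\begin{theorem}\label{t-limits}
The following statements are equivalent.
\begin{enumerate}
\item \BEM{} is in \PP.
\item All problems placed in \RP{} by Theorem~\ref{t-general} are in \PP.
\item \SubI{} on $11P_4$-subgraph-free graphs is in \PP.
\end{enumerate}
Moreover, \SubI{} on $sP_4$-subgraph-free graphs is ${\sf W}[1]$-hard when parameterized by~$s$.
\end{theorem}

\noindent
A recent preprint of Du~\cite{Du26} announces the first statement. None of our proofs uses it.

Several of our tools have precursors. The algorithm behind Theorem~\ref{t-known} already uses matchings of exact weight, for the case where deleting few vertices leaves stars and triangles. The hardness proof for $3P_5$ in~\cite{BHKKOOZ} encodes numbers in double stars, but needs two further vertices of large degree. Our reduction from discrete tomography needs none. Counting small components by type is the basis of the algorithms for bounded vertex integrity in~\cite{BHKKOOZ,GHKKO22}. Tame classes can have unbounded vertex integrity and contain arbitrarily many disjoint copies of~$P_4$.

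We prove hardness in Section~\ref{s-npc}. In Section~\ref{s-basic} we show that the hard classes found there are the only obstructions to tameness. Section~\ref{s-alg} gives one algorithm for all tractable cases. We derive the classifications in Section~\ref{s-class} and prove Theorem~\ref{t-limits} in Section~\ref{s-limits}.

\section{NP-Completeness Results}\label{s-npc}

We start with a problem on numbers. An \emph{entry} of a list is an occurrence of a number in it, so different entries may have the same value.

\problemdef{Pair Packing}{A \emph{host list} of pairs and a \emph{pattern list} of pairs and singletons. The lists have equally many entries. All values are integers, at least~$3$, given in unary.}{Is there a bijection from the pattern entries to the host entries that decreases no value and maps each pattern pair onto a host pair?}

\noindent
We write each pair with its larger entry first. If a solution maps a pair crosswise, then exchanging the two images gives another solution. So we may assume that first entries of pairs go to first entries.

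\begin{lemma}\label{l-pair}
\textsc{Pair Packing} is \NP-complete.
\end{lemma}

\begin{proof}
D\"urr, Gui\~nez and Matamala~\cite{DGM12} proved that the following problem is \NP-hard. We are given a grid with $m$ rows and $n$ columns, and non-negative integers $r_{u,c}$ and $s_{v,c}$ for every row~$u$, column~$v$ and colour $c\in\{0,1,2\}$. We must decide whether the cells can be coloured so that colour $c$ occurs exactly $r_{u,c}$ times in row $u$ and exactly $s_{v,c}$ times in column~$v$. We may assume the necessary conditions
\begin{equation}\label{e-sums}
\sum_c r_{u,c}=n,\qquad \sum_c s_{v,c}=m,\qquad \sum_u r_{u,c}=\sum_v s_{v,c}.
\end{equation}
Number the columns $1,\ldots,n$ and the rows $n+1,\ldots,n+m$. The host list contains the pair
\[(3u+c,\;3v+2-c)\]
for every cell $(u,v)$ and every colour~$c$. Thus it has $n$ entries of value $3u+c$ and $m$ entries of value $3v+2-c$. The pattern list contains
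\begin{itemize}
\item the pair $(3u,3v)$, for every cell $(u,v)$;
\item $n-r_{u,c}$ singletons of value $3u+c$, for every row $u$ and colour~$c$; and
\item $m-s_{v,c}$ singletons of value $3v+2-c$, for every column $v$ and colour~$c$.
\end{itemize}
Both lists have $6mn$ entries.

Suppose the grid has a colouring as required. If cell $(u,v)$ has colour~$c$, map $(3u,3v)$ to $(3u+c,3v+2-c)$. The remaining host entries have exactly the values of the singletons, with the same multiplicities. So we obtain a solution.

Conversely, consider a solution. The \emph{slack} of a pattern entry is the value of its image minus its own value, and it is non-negative. The total slack is the difference between the sums of the two lists. By~\eqref{e-sums}, it equals
\begin{align*}
&\sum_{u,c} r_{u,c}(3u+c)+\sum_{v,c}s_{v,c}(3v+2-c)-\sum_{u,v}(3u+3v)\\
&\qquad=\sum_{u,c}c\,r_{u,c}+\sum_{v,c}(2-c)\,s_{v,c}=2mn.
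\end{align*}
Suppose $(3u,3v)$ is mapped to $(3u'+c,3v'+2-c)$. As $0\leq c\leq2$, we have $u'\geq u$ and $v'\geq v$. The two entries together have slack $3(u'-u)+3(v'-v)+2\geq2$. There are $mn$ pattern pairs, so equality holds for each of them, and every singleton has slack~$0$. In particular, $u'=u$ and $v'=v$. Give cell $(u,v)$ the colour~$c$.

The singletons occupy exactly $n-r_{u,c}$ of the $n$ host entries of value $3u+c$. Hence exactly $r_{u,c}$ cells of row $u$ receive colour~$c$. In the same way, exactly $s_{v,c}$ cells of column $v$ receive colour~$c$.
\end{proof}

\noindent
To handle hereditary classes we generalize double brooms. A \emph{frame} is a triple $J=(P,A_1,A_2)$, where $P$ is a path with distinct ends $z_1$ and~$z_2$, and $z_i\in A_i\subseteq V(P)$ for $i=1,2$. Its \emph{length} is the number of edges of~$P$. The graph $J(a,b)$ is obtained from $P$ by adding $a$ vertices with neighbourhood $A_1$ and $b$ vertices with neighbourhood~$A_2$. We call these two sets of new vertices \emph{bunches}. The frame is \emph{open} if its length is at least~$2$, $z_1\notin A_2$ and $z_2\notin A_1$. In that case $z_1$, $z_2$ and the bunches induce $K_{1,a}+K_{1,b}$.

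Let $\cC_J$ be the class of induced subgraphs of the graphs $nJ(n,n)$ with $n\geq1$. It is closed under disjoint union and contains all stars.

For the ordinary relations, it suffices to prove hardness of \SubI{} on $\cC_J$ and on~$\cL$. Indeed, we may assume that $|V(F)|\leq|V(G)|$ and then add isolated vertices to $F$ until equality holds. This keeps $F$ in the class and does not change the answer. On graphs with equally many vertices, the three ordinary relations coincide.

\begin{lemma}\label{l-ordinary}
For every frame $J$ and every ordinary relation~$\preceq$, \Cont{} is \NP-complete on~$\cC_J$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $|A_1|=|A_2|=1$.\\
Then $J(a,b)=B_\ell(a,b)$, where $\ell$ is the length of~$J$. We reduce from \textsc{Pair Packing}. Represent each pair $(a,b)$ by a component $B_\ell(2a,2b)$ and each singleton $a$ by a component $K_{1,2a}$. This turns the pattern list into a graph $F$ and the host list into a graph~$G$. In both graphs the vertices of degree at least~$3$ correspond to the entries, and the vertex of an entry of value $a$ has degree $2a$ or $2a+1$.

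Given a solution, we embed each double broom of $F$ in the double broom assigned to it. Every other double broom of $G$ is assigned two singletons, and we embed their stars at its two ends. Hence $F\subseteq G$.

Conversely, an embedding of $F$ in $G$ maps entries injectively, and hence bijectively, to entries. If value $a'$ is mapped to value~$a$, then $2a'\leq 2a+1$, so $a'\leq a$. The entries of a pattern pair lie in one component of~$F$, so their images form a host pair.

\medskip\noindent
\textbf{Case 2.} $|A_i|\geq2$ for some~$i$.\\
Fix two vertices of~$A_i$. Together with $n$ vertices of the corresponding bunch they induce a graph~$D_n$, which is $K_{2,n}$ with possibly an edge between the two fixed vertices.

We reduce from \textsc{Numerical Matching with Target Sums}, which is strongly \NP-complete~\cite{GJ79}. Here we are given positive integers $x_i,y_i,b_i$ for $1\leq i\leq m$ with $\sum x_i+\sum y_i=\sum b_i$. The question is whether the $x_i$ and the $y_i$ can be reordered so that $x_i+y_i=b_i$ for all~$i$. Let $N\geq3$ exceed all these numbers. Let $G$ have the components $D_{3N+b_i}$, and let $F$ have the components $K_{1,N+x_i}$ and $K_{1,2N+y_i}$.

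A reordering as required clearly gives an embedding. Conversely, an embedding maps the $2m$ centres of the stars onto the $2m$ vertices of $G$ of degree at least~$3$. So the $i$th component of $G$ receives two stars, with at most $3N+b_i<4N$ leaves in total. These cannot both be $y$-stars. Hence every component receives one star of each kind, and after reordering we have $x_i+y_i\leq b_i$ for all~$i$. As the totals agree, equality holds throughout.
\end{proof}

\noindent
Case~1 with $\ell=1$ shows that \SubI{} is \NP-complete on $P_5$-subgraph-free forests. This already settles both cases left open in~\cite{BHKKOOZ}.

\begin{lemma}\label{l-induced}
For every open frame $J$ and every induced relation~$\preceq$, \Cont{} is \NP-complete on~$\cC_J$.
\end{lemma}

\begin{proof}
We again reduce from \textsc{Pair Packing}. Let $N=|V(P)|+1$. Construct $F$ and $G$ by representing each pair $(a,b)$ by $J(Na,Nb)$ and each singleton $a$ by $K_{1,Na}$. We also call the set of leaves of such a star a bunch, so that bunches correspond to entries.

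Suppose there is a solution. Each pattern pair gives an induced subgraph of the component assigned to it. As $J$ is open, so do any two singletons assigned to the same host pair. Hence $F$ is an induced subgraph of~$G$, and $F\preceq G$.

Conversely, suppose $F\preceq G$. Then $F$ is an induced minor of~$G$. So the vertices of $F$ have disjoint connected \emph{branch sets} in~$G$, and two vertices are adjacent exactly when an edge joins their branch sets. The branch sets of a bunch $L$ of $F$ all lie in one component of~$G$, and at most $N-1$ of them meet the copy of $P$ in that component. The remaining vertices of the component are pairwise non-adjacent. Hence every other branch set of $L$ is a single vertex in some bunch of~$G$, and we say that $L$ \emph{uses} that bunch. As $|L|\geq N$, it uses at least one bunch.

Two vertices of $F$ whose branch sets are single vertices of the same bunch have the same neighbourhood in~$F$. Vertices of different bunches of $F$ have different neighbourhoods, since $A_1\neq A_2$. So no bunch of $G$ is used by two bunches of~$F$. The two graphs have equally many bunches. Thus each bunch of $F$ uses exactly one bunch of~$G$, and this defines a bijection between the entries. It maps pairs onto pairs. If it maps value $a'$ to value~$a$, then $Na'-(N-1)\leq Na$, so $a'\leq a$.
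\end{proof}

\noindent
The last hard case is well known (see~\cite{BHKKOOZ,Da90}). We recall the argument.

\begin{lemma}\label{l-linear}
For each of the six relations, \Cont{} is \NP-complete on~$\cL$.
\end{lemma}

\begin{proof}
In the strongly \NP-complete problem \textsc{3-Partition}~\cite{GJ79}, we are given integers $a_1,\ldots,a_{3m}$ with sum $mB$ and $B/4<a_i<B/2$, and we must partition them into triples of sum~$B$. Let $F=P_{a_1}+\cdots+P_{a_{3m}}$. A partition exists if and only if $F\subseteq mP_B$.

For the induced relations take $G=mP_{B+2}$. Every induced minor of $G$ is isomorphic to an induced subgraph of~$G$. A disjoint union of $r$ paths is an induced subgraph of $P_{B+2}$ if and only if it has at most $B+3-r$ vertices. So no four components of $F$ fit together, and three fit if and only if they have at most $B$ vertices. Again $F\preceq G$ if and only if a partition exists.
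\end{proof}

\section{Basic Structural Results}\label{s-basic}

Two disjoint vertex sets are \emph{anticomplete} if no edge joins them. We repeatedly use a standard consequence of Ramsey's theorem.

\begin{lemma}\label{l-ramsey}
For all $s,t,m$ there is a number $\rho(s,t,m)$ with the following property. Among any $\rho(s,t,m)$ disjoint sets of at most $s$ vertices in a $K_{t,t}$-subgraph-free graph, some $m$ are pairwise anticomplete.
\end{lemma}

\begin{proof}
Number the sets and the vertices within each set. For $i<j$, give the pair $\{i,j\}$ colour $0$ if sets $i$ and $j$ are anticomplete. Otherwise give it a colour $(x,y)$ such that vertex $x$ of set $i$ is adjacent to vertex $y$ of set~$j$. With enough sets, there are $\max\{m,2t\}$ indices whose pairs all have the same colour. If this colour were $(x,y)$, then the vertices numbered $x$ in the first $t$ sets and the vertices numbered $y$ in the last $t$ sets would give a $K_{t,t}$. So the colour is~$0$.
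\end{proof}

\noindent
We also need a theorem of Galvin, Rival and Sands.

\begin{theorem}[\cite{GRS82}]\label{t-grs}
For all $r$ and $t$ there is a $p$ such that every graph with a $P_p$ subgraph has an induced $P_r$ or a $K_{t,t}$ subgraph.
\end{theorem}

\noindent
The next lemma shows that the classes of Section~\ref{s-npc} are the only obstructions to tameness.

\begin{lemma}\label{l-obstruction}
Let $\cG$ be a hereditary biclique-free class with $\cL\not\subseteq\cG$.
\begin{enumerate}
\item If $\cG$ is not tame, then $\cC_J\subseteq\cG$ for some frame~$J$.
\item If $\cG$ is not weakly tame, then $\cC_J\subseteq\cG$ for some open frame~$J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let all graphs in $\cG$ be $K_{t,t}$-subgraph-free. Every linear forest is an induced subgraph of a path, so some path is not in~$\cG$. By Theorem~\ref{t-grs}, there is a $p$ such that all graphs in $\cG$ are $P_p$-subgraph-free.

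We prove both statements together. A \emph{copy} means a subgraph in the first statement and an induced subgraph in the second. An \emph{$h$-witness} is a copy of $2K_{1,h}$ together with an induced path between its two centres. The path may pass through leaves of the stars. In a graph of~$\cG$, an $h$-witness has at most $2h+p$ vertices. A connected graph with a copy of $2K_{1,h}$ has an $h$-witness, as we can take a shortest path between the centres.

\begin{claim}\label{c-many}
For all $h$ and $N$, some graph in $\cG$ has $N$ vertex-disjoint $h$-witnesses.
\end{claim}

\begin{claimproof}
Suppose not. For $G\in\cG$, let $X$ be the set of vertices in a maximal family of disjoint $h$-witnesses. Then $|X|\leq N(2h+p)$, and no component of $G-X$ has a copy of $2K_{1,h}$. So every $G\in\cG$ is $k$-tame, respectively weakly $k$-tame, for $k=N(2h+p)$. This is a contradiction.
\end{claimproof}

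\begin{claim}\label{c-clean}
For every $n$ there is an $h$ such that the vertices of any $h$-witness in a graph of $\cG$ contain an induced $J(n,n)$, for some frame $J$ of length less than~$p$. In the second statement, $J$ is open.
\end{claim}

\begin{claimproof}
Let $m=\rho(2,t,2n)$ and $h=p+2^pm$. Consider an $h$-witness with path $P$ and centres $z_1,z_2$. At least $2^pm$ leaves of the star at $z_i$ lie outside~$P$. So $m$ of them have the same neighbourhood $A_i$ on~$P$, and $z_i\in A_i$. Arrange the chosen leaves in $m$ pairs, each containing one leaf of each star. By Lemma~\ref{l-ramsey}, some $2n$ pairs are pairwise anticomplete. Keep the leaf of the first star from $n$ of these pairs, and the leaf of the second star from the other~$n$. Together with~$P$, the kept leaves induce $J(n,n)$ for $J=(P,A_1,A_2)$. If the copy of $2K_{1,h}$ is induced, then $J$ is open.
\end{claimproof}

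\noindent
Fix $n$ and take $h$ from Claim~\ref{c-clean}. There are only finitely many frames of length less than~$p$. So Claim~\ref{c-many}, with $N$ large enough, gives a graph in $\cG$ with $\rho(2n+p,t,n)$ disjoint induced copies of $J(n,n)$ for one frame~$J$. By Lemma~\ref{l-ramsey}, some $n$ of them are pairwise anticomplete. Hence $nJ(n,n)\in\cG$. Some frame $J$ arises in this way for infinitely many~$n$, and as $\cG$ is hereditary, $\cC_J\subseteq\cG$.
\end{proof}

\noindent
We next describe the components in Definition~\ref{d-tame}. As in~\cite{BJMOPPSV}, a \emph{$c$-deletion set} is a set of vertices whose removal leaves only components with at most $c$ vertices.

\begin{lemma}\label{l-component}
For every $k$ there is a $c\geq k$ such that the following hold for every $P_k$-subgraph-free graph $C$ without an induced $2K_{1,k}$.
\begin{enumerate}
\item $C$ has a $c$-deletion set of size at most~$c$.
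\item Every induced minor of $C$ has at most one component with more than $c$ vertices.
\item If $C$ is $2K_{1,k}$-subgraph-free, then every minor of $C$ has at most one such component.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $C$ is $K_{k,k}$-subgraph-free. Let $d=\rho(1,k,k)$. A connected $P_k$-subgraph-free graph with more than $d^k$ vertices has a vertex of degree at least~$d$. By Lemma~\ref{l-ramsey}, this vertex has $k$ pairwise non-adjacent neighbours. So every connected induced subgraph of $C$ with more than $d^k$ vertices contains an induced $K_{1,k}$.

Let $c=\max\{k,\,d^k,\,(k+1)\rho(k+1,k,2)\}$. Take a maximal family of disjoint induced copies of $K_{1,k}$ in~$C$. No two are anticomplete, so there are fewer than $\rho(k+1,k,2)$ of them. By maximality, their vertices form a $d^k$-deletion set. This proves the first statement.

Two components of a minor, each with more than $c$ vertices, come from two disjoint connected vertex sets of $C$ of size more than~$c$. Each of these sets contains an induced $K_{1,k}$, so $2K_{1,k}\subseteq C$. For an induced minor the two sets are anticomplete, so this copy of $2K_{1,k}$ is induced. This proves the other two statements.
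\end{proof}

\section{Tame Graphs and Exact Matchings}\label{s-alg}

We say that a problem \emph{reduces to} \BEM{} if a deterministic polynomial-time algorithm turns each instance into a list of instances of \BEM{}, such that the answer is yes exactly when the list contains a yes-instance. Every such problem is in \RP{} by~\cite{MVV87}. We first treat an auxiliary problem.

\problemdef{$d$-Dimensional Selection}{Disjoint sets $I_1,I_2$ of \emph{items}, a list of \emph{options} for each item, and a target in $\mathbb{N}^d$. Each option has a vector in $\mathbb{N}^d$ and may carry one symbol, its \emph{key}. All numbers are given in unary.}{Can we select one option per item so that the vectors sum to the target and each key is selected equally often in $I_1$ and in $I_2$?}

\begin{lemma}\label{l-selection}
For fixed~$d$, \textsc{$d$-Dimensional Selection} reduces to \BEM.
\end{lemma}

\begin{proof}
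Make $|I_1|=|I_2|$ by adding items whose only option has the zero vector and no key. We can then give all options without a key one new common key, without changing the answer.

Construct a bipartite multigraph on $I_1\cup I_2$. Whenever an option of $x\in I_1$ and an option of $y\in I_2$ have the same key, add an edge $xy$ that carries the sum of their vectors. A selection as required exists if and only if the vectors of some perfect matching sum to the target.

Choose $b$ larger than every coordinate of the target and than the sum of all coordinates of all options. Read each vector as an integer in base~$b$. These integers are polynomially bounded, and no carries occur when we add them over a matching. So we need a perfect matching of a given total weight.

Replace each edge of weight $w$ by a path with $2w+3$ edges. Colour $w$ of its odd-numbered edges red and all its other edges blue. The new graph is simple and bipartite. On each path, a perfect matching uses either all odd-numbered edges, which cover both ends, or all even-numbered edges, which cover neither. Hence perfect matchings of weight $w$ in the multigraph correspond to perfect matchings with $w$ red edges.
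\end{proof}

\noindent
We treat all six relations at once. A \emph{marking} of a graph $G$ is a pair $\mu=(W,Z)$, where $W$ is a subgraph of $G$ and $Z\subseteq E(W)$. It is \emph{induced} if $W$ is an induced subgraph. Its \emph{branch sets} are the vertex sets of the components of $(V(W),Z)$. The graph $G/\mu$ has the branch sets as vertices, and two of them are adjacent if an edge of $W$ joins them.

We use monadic second-order (MSO) logic with quantification over sets of vertices and of edges, and with predicates for $V(W)$, $E(W)$ and~$Z$. For a sentence~$\psi$, write $M\preceq_\psi G$ if $M$ is isomorphic to $G/\mu$ for some marking $\mu$ that satisfies~$\psi$. Each of our relations has this form.
\begin{itemize}
\item For minors, there is no condition.
\item For subgraphs, we require $Z=\emptyset$.
\item For topological minors, we require that every branch set induces a tree in $W$ and has at most one vertex whose degree in $W$ is not~$2$, and that at most one edge of $W$ joins any two branch sets. Then $W$ is a subdivision of $G/\mu$. Conversely, a subdivision gives such a marking if we put all but one edge of each subdivided edge into~$Z$.
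\item For the induced relations, we require in addition that the marking is induced.
\end{itemize}

\noindent
Fix a quantifier rank and a finite set of constants that name vertices and edges. The \emph{type} of a marked graph is the set of MSO sentences of that rank that it satisfies. There are finitely many types, and we use two standard facts about them~\cite{Co90,Ma04}.
\begin{description}
\item[T1.] The type of a marked graph of bounded treewidth can be computed in polynomial time.
\item[T2.] If two marked graphs share exactly their named vertices and edges, and agree on them, then the type of their union is determined by their two types.
\end{description}
Fact T1 applies to our graphs, as $P_k$-subgraph-free graphs have treewidth less than~$k$.

\begin{theorem}\label{t-alg}
Fix $k$ and an MSO sentence~$\psi$. Then \textsc{Common Part}$(\preceq_\psi)$ on $k$-tame graphs reduces to \BEM. If only induced markings satisfy~$\psi$, then the same holds on weakly $k$-tame graphs.
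\end{theorem}

\begin{proof}
Let $(G_1,G_2,p,q)$ be an instance with $n$ vertices in total. A \emph{solution} consists of markings $\mu_1,\mu_2$ satisfying $\psi$ such that $G_1/\mu_1$ and $G_2/\mu_2$ are isomorphic and have $p$ vertices and $q$ edges. We find sets $X_1$ and $X_2$ as in Definition~\ref{d-tame} by exhaustive search. Let $c$ be given by Lemma~\ref{l-component}. In this proof, ``bounded'' means bounded in terms of $k$ and~$\psi$.

The idea is that each component of $G_i-X_i$ contributes at most one large piece to the common graph. A matching pairs up the large pieces, while the small ones only have to be counted.

\medskip\noindent
\textbf{Step 1. Aligning $X_1$ and $X_2$.}\\
Consider a solution and fix an isomorphism. Whenever a branch set of $\mu_{3-i}$ meets the original set $X_{3-i}$ and the corresponding branch set of $\mu_i$ misses~$X_i$, add one vertex of the latter to~$X_i$. Afterwards $|X_i|\leq2k$, and the branch sets that meet $X_1$ correspond exactly to those that meet~$X_2$. Call these branch sets \emph{roots}, and number them $1,\ldots,r$ in the same way on both sides. Each component of the new graph $G_i-X_i$ is an induced subgraph of an old component. So Lemma~\ref{l-component} still applies to it.

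The algorithm branches over all possibilities for
\begin{itemize}
\item the enlarged sets $X_1$ and $X_2$, and the number~$r$;
\item the restriction of $\mu_i$ to $G_i[X_i]$, for $i=1,2$;
\item the root number of each vertex of $X_i$ kept by this restriction, where each of $1,\ldots,r$ occurs on both sides; and
\item the graph $R$ on $\{1,\ldots,r\}$ induced by the roots.
\end{itemize}
There are polynomially many branches. Fix one. A marking of $G_i$ is \emph{valid} if it satisfies~$\psi$, has the chosen restriction, puts two kept vertices of $X_i$ in the same branch set exactly when they have the same root number, and induces $R$ on its roots. If we name the vertices and edges of $G_i[X_i]$ by constants, then validity is expressed by an MSO sentence of bounded rank. We use types of this rank. It remains to decide whether there is a solution with valid markings and an isomorphism that preserves the root numbers.

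\medskip\noindent
\textbf{Step 2. Pieces.}\\
Let $\mu_i$ be valid. Delete the roots from $G_i/\mu_i$, and label every remaining vertex by the set of numbers of the roots adjacent to it. We call the resulting labelled components \emph{pieces}. Both sides induce $R$ on their roots. So an isomorphism preserving root numbers exists if and only if both sides have the same multiset of pieces, up to label-preserving isomorphism. A piece is \emph{large} if it has more than $c$ vertices, and \emph{small} otherwise. The small pieces fall into a bounded number of isomorphism classes.

The branch sets of a piece avoid $X_i$, and their union is connected. So they lie in a single component $C$ of $G_i-X_i$. Let $C^+=G_i[V(C)\cup X_i]$. A vertex of $C$ belongs to root $j$ if and only if a path of $Z$-edges within $C^+$ joins it to a vertex of $X_i$ with root number~$j$. Hence the pieces in $C$, with their labels, can be read off from the restriction of $\mu_i$ to~$C^+$.

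The disjoint union of the pieces in $C$ is a minor of~$C$, and it is an induced minor if $\mu_i$ is induced. Under either hypothesis of the theorem, Lemma~\ref{l-component} shows that \emph{at most one piece in $C$ is large}.

\medskip\noindent
\textbf{Step 3. Listing the choices for one component.}\\
A \emph{local marking} for $C$ is a marking of $C^+$ with the chosen restriction to $G_i[X_i]$. One local marking per component always gives a marking of~$G_i$, and every valid marking arises in this way. Two local markings are \emph{equivalent} if an automorphism of $C^+$ that fixes $X_i$ pointwise maps one to the other. Such an automorphism extends by the identity to~$G_i$. So exchanging equivalent local markings changes neither validity nor the isomorphism classes of the pieces.

By Lemma~\ref{l-component}, we can find a $c$-deletion set $T$ of $C$ with $|T|\leq c$ by exhaustive search. Group the components of $C-T$ by isomorphism, where isomorphisms must preserve adjacency to each vertex of $T\cup X_i$. The number of groups is bounded. So is the number of ways to mark the vertices of one such component and the edges incident with them. The members of a group can be permuted by automorphisms of $C^+$ that fix all other vertices. Hence a local marking is determined up to equivalence by its restriction to $G_i[T\cup X_i]$ and by how many members of each group are marked in each way. These are boundedly many numbers between $0$ and~$n$. We can therefore list, in polynomial time, local markings that represent all equivalence classes.

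We discard a listed marking if one of its branch sets contains vertices with different root numbers. For the others we read off the pieces as in Step~2, and we discard those with more than one large piece. No discarded marking is part of a valid one.

\medskip\noindent
\textbf{Step 4. Combining the choices.}\\
Let $I_i$ be the set of components of $G_i-X_i$. The options of a component are its remaining local markings. If an option has a large piece, then its key is the isomorphism class of that piece. Otherwise it has no key.

Keys can be compared in polynomial time. Indeed, the branch sets that meet $T$ form a $c$-deletion set of the piece, of size at most~$c$. To compare two pieces, we try all images of this set and count the remaining labelled components by group, as in Step~3.

We use separate coordinates for $i=1$ and $i=2$. The vector of an option records
\begin{itemize}
\item its type, as a unit vector indexed by all types;
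\item the number of its small pieces in each isomorphism class;
\item the total number of vertices of its pieces; and
\item the total number of edges of its pieces, plus the sum of the sizes of their labels.
\end{itemize}
The dimension is bounded, and each coordinate of the sum over a selection is at most~$n^2$.

By T2, the numbers of selected options of each type determine the type of the whole marked graph~$G_i$. We compute it by starting from $G_i[X_i]$ and repeatedly consulting a fixed finite table. So the sum of the vectors tells us whether both markings are valid. It also tells us whether the small pieces agree. After adding $r$ and $|E(R)|$, it gives the numbers of vertices and edges of $G_i/\mu_i$.

Call a sum \emph{accepting} if it indicates two valid markings, equal multisets of small pieces, and $p$ vertices and $q$ edges. We can list all accepting sums in polynomial time. By Step~2, the current branch has a solution if and only if some selection has an accepting sum and uses each key equally often on both sides. We apply Lemma~\ref{l-selection} to every branch and every accepting sum.
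\end{proof}

\section{The Classifications}\label{s-class}

\begin{proof}[Proof of Theorem~\ref{t-general}]
Suppose that $\preceq$ is ordinary and $\cG$ is not tame, or that $\preceq$ is induced and $\cG$ is not weakly tame. If $\cL\subseteq\cG$, we apply Lemma~\ref{l-linear}. Otherwise Lemma~\ref{l-obstruction} gives a class $\cC_J\subseteq\cG$ to which Lemma~\ref{l-ordinary}, respectively Lemma~\ref{l-induced}, applies. So \Cont{} is \NP-complete on~$\cG$, and hence so is \Comm. In the remaining cases, both problems reduce to \BEM{} by Theorem~\ref{t-alg}.

It remains to allow an arbitrary pattern $F$ in the tractable cases. Let $G$ be $k$-tame with set~$X$, let $\preceq$ be ordinary, and suppose that $F\preceq G$. As a minor of~$G$, the graph $F$ is $P_k$-subgraph-free. Delete from $F$ the at most $k$ vertices whose branch sets meet~$X$. Each remaining component is a minor of a component of $G-X$, so it is $2K_{1,c}$-subgraph-free by Lemma~\ref{l-component}. Thus $F$ is $c$-tame. We test this in polynomial time and reject if the test fails. Otherwise both graphs are $c$-tame, and Theorem~\ref{t-alg} applies. For induced relations the argument is the same, with induced minors and weak tameness.
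\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main} and Corollary~\ref{c-all}]
Let $\cG$ be the class of $\cH$-subgraph-free graphs. Let $\ell_0=1$ if $\preceq$ is ordinary, and $\ell_0=2$ if it is induced.

The classes $\cL$ and $\cB_\ell$ are monotone, so $\cG$ contains such a class exactly when $\cH$ has no graph from it. If $\cL\subseteq\cG$, we apply Lemma~\ref{l-linear}. Suppose $\cB_\ell\subseteq\cG$ for some $\ell\geq\ell_0$. Then $\cC_J\subseteq\cG$ for the frame $J$ of length $\ell$ with $A_1=\{z_1\}$ and $A_2=\{z_2\}$. This frame is open if $\ell\geq2$, so Lemma~\ref{l-ordinary} or Lemma~\ref{l-induced} gives \NP-completeness.

Now suppose that $\cH$ contains a graph from $\cL$ and a graph from every $\cB_\ell$ with $\ell\geq\ell_0$. Then $\cG$ excludes some path as a subgraph, so it is biclique-free. If $J$ is a frame of length $\ell\geq\ell_0$, then $B_\ell(n,n)\subseteq J(n,n)$, and hence $\cC_J\not\subseteq\cG$. Recall that open frames have length at least~$2$. By Lemma~\ref{l-obstruction}, $\cG$ is tame if $\ell_0=1$ and weakly tame if $\ell_0=2$. We apply Theorem~\ref{t-general}.
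\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-single}]
A linear forest belongs to $\cB_\ell$ if and only if its components have at most $\ell+3$ vertices. So $H$ belongs to all of $\cL,\cB_1,\cB_2,\ldots$ if and only if $H\subseteq sP_4$ for some~$s$. For the second statement, note that a minor-closed class is monotone, and that it contains $\cB_1$ whenever it contains some~$\cB_\ell$.
\end{proof}

\section{Lower Bounds for the Tractable Cases}\label{s-limits}

A \emph{$t$-labelled star forest} is a disjoint union of stars and isolated vertices in which every vertex is labelled by a subset of $\{1,\ldots,t\}$. A \emph{labelled embedding} is a subgraph embedding in which the label of each vertex is contained in the label of its image.

\begin{lemma}\label{l-labels}
Given $t$-labelled star forests $F$ and~$G$, we can construct in polynomial time $(t+1)P_4$-subgraph-free graphs $F'$ and $G'$ such that $F'\subseteq G'$ if and only if $F$ has a labelled embedding in~$G$.
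\end{lemma}

\begin{proof}
Let $N=|V(F)|+|V(G)|+t+1$. Add vertices $x_1,\ldots,x_t$ to each forest. Join $x_j$ to all vertices whose label contains~$j$, and to $jN$ new leaves. Every $P_4$ contains some~$x_j$, so the resulting graphs $F'$ and $G'$ are $(t+1)P_4$-subgraph-free. A labelled embedding clearly extends to an embedding of $F'$ in~$G'$.

Conversely, consider an embedding of $F'$ in~$G'$. The degree of $x_j$ is at least $jN$ and less than $(j+1)N$, and all other degrees are less than~$N$. Considering $j=t,\ldots,1$ in turn, we find that $x_j$ is mapped to~$x_j$. Suppose a vertex $v$ of $F$ is mapped to a new leaf at~$x_j$. Then $v$ has no neighbour in $F'$ except possibly~$x_j$. Moreover, some new leaf $w$ at $x_j$ in $F'$ is mapped to a vertex of~$G$. So we can exchange the images of $v$ and~$w$. After all such exchanges $F$ is mapped into~$G$, and this map is a labelled embedding.
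\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-limits}]
The first statement implies the second, as all our algorithms are reductions to \BEM. The second implies the third, as the $11P_4$-subgraph-free graphs form a tame class by Section~\ref{s-class}.

To show that the third implies the first, take a bipartite graph with sides $U$ and $V$ of size~$n$, with $r$ red and $b$ blue edges. Let $\kappa$ be the required number of red edges. We may assume that $0\leq\kappa\leq r$ and $0\leq n-\kappa\leq b$. Identify the vertices and edges with distinct numbers in $\{1,\ldots,m\}$.

We construct $10$-labelled star forests $F$ and~$G$. All centres have label $\{10\}$. For $h\in\{1,2,3\}$, giving a star \emph{code $i$ in position~$h$} means giving it $i$ leaves labelled $\{2h-1\}$ and $m-i$ leaves labelled $\{2h\}$. One code fits into another in the same position only if they are equal. The forest $F$ consists of
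\begin{itemize}
\item for each $u\in U$, a star $F_u$ with code $u$ in position~$1$ and one leaf labelled $\{7\}$;
\item for each edge $e=uv$ with $v\in V$, a star $F_e$ with codes $e$ and $v$ in positions $2$ and~$3$; and
\item $r-\kappa$ isolated vertices labelled $\{8\}$, and $b-(n-\kappa)$ isolated vertices labelled $\{9\}$.
\end{itemize}
The forest $G$ consists of
\begin{itemize}
\item for each edge $e=uv$ with $v\in V$, a star $G_e$ with codes $u,e,v$ in positions $1,2,3$ and one more leaf, labelled $\{7,8\}$ if $e$ is red and $\{7,9\}$ if $e$ is blue; and
\item for each $v\in V$, a star $G_v$ with code $v$ in position~$3$, with $m$ leaves labelled $\{3\}$, and with $m$ leaves labelled $\{4\}$.
\end{itemize}
A labelled embedding maps distinct stars into distinct stars. The star $F_u$ fits exactly into the stars $G_e$ with $e$ incident with~$u$. For $e=uv$, the star $F_e$ fits exactly into $G_e$ and~$G_v$. So if $F_u$ occupies $G_e$, then $F_e$ must occupy~$G_v$. It follows that the edges $e$ for which $G_e$ is occupied by some $F_u$ form a perfect matching, and every perfect matching arises in this way. The isolated vertices can then be placed if and only if the matching has at most $\kappa$ red edges and at most $n-\kappa$ blue edges, that is, exactly $\kappa$ red edges. We now apply Lemma~\ref{l-labels} with $t=10$.

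For the last claim we reduce from \textsc{Unary Bin Packing}. It asks whether items of sizes $a_1,\ldots,a_n$ fit into $k$ bins of capacity~$B$, with all numbers in unary, and it is ${\sf W}[1]$-hard when parameterized by~$k$~\cite{JKMS13}. We use $k+2$ labels and give all centres the label $\{k+2\}$. For each bin~$j$, the forest $G$ has $n$ stars, each with $B$ leaves labelled $\{j,k+1\}$. For each item~$i$, the forest $F$ has a star with $a_i$ leaves labelled $\{k+1\}$. For each bin~$j$, it also has $(n-1)B$ isolated vertices labelled~$\{j\}$. These leave exactly $B$ leaves of bin $j$ for the items. So a labelled embedding exists if and only if a packing does. Lemma~\ref{l-labels} gives an equivalent instance with $s=k+3$.
\end{proof}

\section{Conclusions}\label{s-con}

We answered the classification question of~\cite{BJMOPPSV} for \SubI{} and the related containment problems, for every set of forbidden subgraphs. The structural part of the proof does not depend on the problem: a monotone class is tame unless it contains $\cL$ or some~$\cB_\ell$. So any problem that is tractable on tame classes, and hard on $\cL$ and on every~$\cB_\ell$, has the classification of Theorem~\ref{t-main}. For such problems, these three conditions take the place of C1--C3, and $\cH$ need not be finite.

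Tameness is not the right criterion once large bicliques are allowed. For example, threshold graphs are not tame, yet \SubI{} is polynomial-time solvable when both inputs are threshold graphs~\cite{KOSU12}.

\begin{open}
Is \SubI{} in \RP{} or \NP-complete for every hereditary class of hosts, when the pattern is arbitrary?
\end{open}

\noindent
Our minimal hard monotone classes all consist of forests, and on forests the problem is polynomial-time solvable for connected patterns~\cite{Ma78}. So requiring a connected pattern moves the boundary.

\begin{open}
For which finite sets $\cH$ is \SubI{} tractable on $\cH$-subgraph-free graphs when the pattern is connected?
\end{open}

\end{document}
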